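\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newtheorem{propalph}{Proposition}
\renewcommand{\thepropalph}{\Alph{propalph}}
\newtheorem{lemalph}[propalph]{Lemma}
\newtheorem{thmalph}[propalph]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{question*}{Question}
\newtheorem{example}{Example}

\begin{document}

\title[Nadler-Quinn problem, greatest lifts]{A short solution of the Nadler-Quinn problem\\by greatest lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F15, 54C25; Secondary 54F50}
\keywords{Plane embeddings; accessible point; arc-like continuum; simplicial inverse system}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ammerlaan, Anu\v{s}i\'{c} and Hoehn: any given point of the limit of a simplicial inverse system of arcs is accessible in some plane embedding of that limit.  The proof rests on the fact that a maximum of lifts is a lift.  Using Moore's decomposition theorem, we then deduce the same conclusion for all arc-like continua.
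\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns accessible points in plane embeddings of arc-like continua.  A \emph{continuum}, that is, a non-empty compact connected metric space, is \emph{arc-like} if it is homeomorphic to an inverse limit of arcs.  A point $x$ of a set $X \subset \mathbb{R}^2$ is \emph{accessible} if some arc in $\mathbb{R}^2$ meets $X$ exactly in $x$.  The following question dates from 1972.

\begin{question*}[Nadler and Quinn; see {\cite[p.~229]{nadler1972}} and \cite{nadler-quinn1972}]
Given a point $x$ of an arc-like continuum $X$, can $X$ be embedded in the plane with $x$ accessible?
\end{question*}

Ammerlaan, Anu\v{s}i\'{c} and Hoehn showed in three papers that the answer is yes.  In \cite{aah1}, following an approach of Anu\v{s}i\'{c} \cite{anusic2021}, they factor the bonding maps through their \emph{radial contour factors} and regroup the factors, aiming at a new inverse system which satisfies an embedding criterion.  The difficulty is to choose the other factor, which we call a \emph{lift}.  In \cite{aah2} they construct it by altering an initial lift on selected intervals, by means of ``bridging lemmas'', and verify the result by a case analysis \cite[Section~3 and Lemma~4.1]{aah2}.  This settles the question for systems whose radial contour factors are stable under composition \cite[Theorem~4.3]{aah2}, and hence for simplicial systems \cite[Theorem~5.1]{aah2}.  The general case \cite[Theorem~1.1]{aah3} combines the same Lemma~4.1 with a theory of truncations of interval maps and an approximation theorem of Mioduszewski.  We know of no other proofs.

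Here we simply take the \emph{greatest} lift.  A pigeonhole argument lets us assume that the greatest lifts, as well as the contour factors, are stable under composition.  Maximality then gives the embedding criterion in a few lines (Lemma~\ref{lem:key}), and this replaces all of the bridging and case analysis.  The simplicial case is Theorem~\ref{thm:simplicial}.  We also observe that the general case follows from the simplicial one by Moore's theorem on decompositions of the plane, so truncations are not needed either.  The outcome is Theorem~\ref{thm:general}, which contains \cite[Theorem~4.3]{aah2}.

The contour factor and the regrouping scheme are taken from \cite{aah1}.  So is the embedding criterion, an earlier form of which is due to Anu\v{s}i\'{c}, Bruin and \v{C}in\v{c} \cite{abc2020}.  The ideas of raising a lift and of stabilizing contour factors along a subsequence appear in \cite{aah2}.  What is new is the use of greatest lifts and the reduction of the general case to the simplicial one.  No result of these papers is assumed below.

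Section~\ref{sec:prelim} sets up a discrete language, and proves in it the contour factorization and the embedding criterion.  Section~\ref{sec:lifts} contains the main lemma on greatest lifts.  Simplicial systems are treated in Section~\ref{sec:simplicial}, and arbitrary arc-like continua in Section~\ref{sec:general}.

\section{Preliminaries}
\label{sec:prelim}

All maps are continuous.  For maps $f_n \colon X_{n+1} \to X_n$, $n \geq 1$, we write
\[ \varprojlim \langle X_n,f_n \rangle = \{ \langle x_1,x_2,\ldots \rangle : f_n(x_{n+1}) = x_n \textrm{ for all } n \} \subseteq \prod_{n \geq 1} X_n , \]
and $f_n^m = f_n \circ \cdots \circ f_{m-1}$ for $n < m$.  If $n_1 < n_2 < \cdots$, then keeping only the coordinates $n_k$ is a homeomorphism of this space onto $\varprojlim \langle X_{n_k},f_{n_k}^{n_{k+1}} \rangle$.  We put $\mathbf{0} = \langle 0,0,\ldots \rangle$ and $\mathbb{H} = \mathbb{R} \times [0,\infty)$.

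Results labelled with letters are known, or are discrete versions of known results.  All of them except Moore's theorem are proved here.

\subsection{Walks and contour factors}

An \emph{integer interval} is an interval $[p,q] \subset \mathbb{R}$, where $p \leq 0 \leq q$ are integers.  A \emph{walk} is a map $f \colon J \to I$ between integer intervals which fixes $0$, takes integers to integers, and is linear with slope $-1$, $0$ or $1$ between consecutive integers.  It need not be onto.  Walks are $1$-Lipschitz, are determined by their values at integers, and are closed under composition.

\begin{defn*}
For a walk $f \colon J \to I$, define two sets of pairs $(a,b)$ of integers with $a < 0 < b$:
\begin{itemize}
\item $(a,b) \in L(f)$ if there is $u < 0$ in $J$ with $f(u) \geq b$ and $f > a$ on $[u,0]$;
\item $(a,b) \in R(f)$ if there is $w > 0$ in $J$ with $f(w) \leq a$ and $f < b$ on $[0,w]$.
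\end{itemize}
We call such a point $u$ or $w$ a \emph{witness}.  The walk $f$ is \emph{uncrossed} if $L(f) \cap R(f) = \emptyset$.
\end{defn*}

Thus $L(f)$ records when the left half of $f$, followed outwards from $0$, reaches $b$ before $a$, and $R(f)$ records when the right half reaches $a$ before $b$.  Being uncrossed is the discrete form of having no negative radial departures \cite[Definition~4.2]{aah1}.  For walks $f,f'$ with the same domain, the definition gives at once
\begin{equation}
\label{eq:monotone}
f \leq f' \quad \Longrightarrow \quad L(f) \subseteq L(f') .
\end{equation}

The walk $t_f$ in the next lemma is the radial contour factor of \cite{aah1}, parameterized at unit speed.

\begin{lemalph}[cf.\ Proposition~3.3 and Lemma~3.6 of \cite{aah1}]
\label{lem:contour}
To each walk $f \colon J \to I$ one can assign a walk $t_f \colon T_f \to I$ so that:
\begin{enumerate}
\item for fixed $I$, and $J$ arbitrary, only finitely many walks occur as $t_f$;
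\item $f = t_f \circ \sigma$ for some walk $\sigma$ from $J$ onto $T_f$ with $\sigma(z) \geq 0$ for $z \geq 0$ and $\sigma(z) \leq 0$ for $z \leq 0$; and
\item $L(h \circ t_f) = L(h \circ f)$ for every walk $h$ with domain $I$.
\end{enumerate}
\end{lemalph}

\begin{proof}
First suppose $J = [0,q]$.  Let $0 = v_0,v_1,\ldots,v_r$ be the distinct integer values of $f$ in order of first appearance, and let $\tau_i$ be the first point at which $f$ equals $v_i$.  Then $V_i = f([0,\tau_i])$ is an interval of length $i$ with $v_i$ as an endpoint.  Let $t_f \colon [0,k_r] \to I$ travel at unit speed straight from $v_0$ to $v_1$, then straight to $v_2$, and so on, completing the leg to $v_i$ at time $k_i$ (with $k_0 = 0$).  It is determined by a list of distinct integers in $I$, which gives (1).

Put $B_i = [k_i - i,k_i]$.  We claim that $t_f$ maps $B_i$ isometrically onto $V_i$, and that $k_{i-1} \in B_i$ if $i \geq 1$.  This is trivial for $i = 0$.  For $i \geq 1$, the interval $V_i$ is obtained by adding a unit interval at one end of $V_{i-1}$.  If that end is $v_{i-1}$, then $B_i = B_{i-1} \cup [k_{i-1},k_{i-1}+1]$, and the claim follows by induction.  Otherwise $v_{i-1}$ and $v_i$ are the two ends of $V_i$, so $B_i = [k_{i-1},k_i]$ and the claim is clear.

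Define $\sigma = (t_f {\restriction}_{B_i})^{-1} \circ f$ on $[\tau_{i-1},\tau_i]$ for $1 \leq i \leq r$, and $\sigma = (t_f {\restriction}_{B_r})^{-1} \circ f$ on $[\tau_r,q]$.  Every formula that applies at $\tau_i$ gives $\sigma(\tau_i) = k_i$.  So $\sigma$ is a walk onto $[0,k_r]$, and (2) holds.

For general $J$, apply this construction to $z \mapsto f(z)$ and to $z \mapsto f(-z)$, for $z \geq 0$, to obtain $t^+,\sigma^+$ and $t^-,\sigma^-$.  Put $t_f(\pm z) = t^\pm(z)$ and $\sigma(\pm z) = \pm \sigma^\pm(z)$.  Then (1) and (2) hold.

For (3), if $u'$ witnesses $(a,b) \in L(h \circ f)$, then $\sigma(u')$ witnesses $(a,b) \in L(h \circ t_f)$, because $[\sigma(u'),0] \subseteq \sigma([u',0])$.  Conversely, let $u$ witness $(a,b) \in L(h \circ t_f)$, and let $u'$ be the point of $\sigma^{-1}(u)$ nearest to $0$.  Then $u' < 0$ and $\sigma([u',0]) = [u,0]$, so $u'$ witnesses $(a,b) \in L(h \circ f)$.
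\end{proof}

\subsection{Uncrossed walks and embeddings}

As in \cite{aah1}, the embedding criterion comes from traversing the two halves of a walk simultaneously, with the value on the left never above the value on the right.  We embed the whole half-plane by a formula, so that successive embeddings can just be composed.

\begin{lemalph}[cf.\ Lemma~5.1 of \cite{aah1}]
\label{lem:fold}
Let $f \colon J \to I$ be an uncrossed walk, and let $\varepsilon > 0$.  There is a one-to-one map $e \colon \mathbb{H} \to \mathbb{H}$ which fixes the origin and satisfies $\|e(z,0) - (f(z),0)\| < \varepsilon$ for all $z \in J$.
\end{lemalph}

\begin{proof}
Extend $f$ to $\mathbb{R}$ with slope $1$ outside $J = [p,q]$.  We first find a non-decreasing onto map $\mu \colon \mathbb{R} \to \mathbb{R}$ with $\mu(0) = 0$ and
\begin{equation}
\label{eq:traverse}
f(\mu(-r)) \leq f(\mu(r)) \quad \textrm{for all } r \geq 0 .
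\end{equation}

For integers $k,l \geq 0$, let $u_k \leq 0$ and $w_l \geq 0$ be the points nearest to $0$ with $f(u_k) = -k$ and $f(w_l) = l$.  These points are integers.  For all $k$ and $l$, at least one of the following holds:
\[ \textrm{(i) } f \leq l \textrm{ on } [u_{k+1},u_k]; \qquad \textrm{(ii) } f \geq -k \textrm{ on } [w_l,w_{l+1}] . \]
Indeed, if (i) fails, then $f(u) \geq l+1$ for some $u \in (u_{k+1},0)$, and $\max\{u,p\}$ witnesses $(-k-1,l+1) \in L(f)$.  If (ii) fails, then $f(w) \leq -k-1$ for some $w \in (0,w_{l+1})$, and $\min\{w,q\}$ witnesses $(-k-1,l+1) \in R(f)$.  As $f$ is uncrossed, they do not both fail.

Fix an integer $N > \max_J |f|$.  Then (i) holds whenever $l = N$, and (ii) holds whenever $k = N$.  Start two points $u$ and $w$ at $0$, and move them in turns at unit speed.  When $(u,w) = (u_k,w_l)$ and $(k,l) \neq (N,N)$, move $u$ to $u_{k+1}$ if $k < N$ and (i) holds.  Otherwise $l < N$ and (ii) holds, and we move $w$ to $w_{l+1}$.  After $2N$ moves we have $u = u_N < p$ and $w = w_N > q$, and from then on both points move away from $0$ at unit speed.  At all times $f(u) \leq f(w)$.  So \eqref{eq:traverse} holds if $\mu(-r)$ and $\mu(r)$ are the positions of $u$ and $w$ at time $r$.

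Let $\delta > 0$, and for $r \in \mathbb{R}$ put
\[ m(r) = \mu(r) + \delta r, \qquad G(r) = f(\mu(r)) + \delta r . \]
Then $m$ is a homeomorphism of $\mathbb{R}$, $m(0) = G(0) = 0$, and $G(-r) < G(r)$ for $r > 0$.  Hence
\[ E(r \cos \pi\theta, r \sin \pi\theta) = \big( (1-\theta) G(r) + \theta G(-r), \, \delta r \big), \qquad r \geq 0, \ 0 \leq \theta \leq 1, \]
defines a one-to-one map $E \colon \mathbb{H} \to \mathbb{H}$ fixing the origin: it sends the semicircle of radius $r > 0$ bijectively onto a horizontal segment at height $\delta r$.  Let $e(z,y) = E(m^{-1}(z),y)$.

Choose $M$, independent of $\delta$, with $\mu^{-1}(J) \subseteq [-M,M]$.  If $z = m(r) \in J$, then $\mu(r)$ lies between $0$ and $z$, so $|r| \leq M$.  Since $e(z,0) = (G(r),\delta|r|)$ and $f$ is $1$-Lipschitz,
\[ \|e(z,0) - (f(z),0)\| \leq |f(\mu(r)) - f(m(r))| + 2\delta|r| \leq 3 \delta M . \]
This is less than $\varepsilon$ for small $\delta$.
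\end{proof}

The passage to the limit is the argument of Anderson and Choquet \cite{anderson-choquet1959}.

\begin{propalph}[cf.\ Proposition~5.2 of \cite{aah1}]
\label{prop:embed}
If $g_n \colon J_{n+1} \to J_n$, $n \geq 1$, are uncrossed walks, then there is an embedding of $Y = \varprojlim \langle J_n,g_n \rangle$ into $\mathbb{H}$ which sends $\mathbf{0}$ to the origin.
\end{propalph}

\begin{proof}
We construct one-to-one maps $\Phi_n \colon \mathbb{H} \to \mathbb{H}$ fixing the origin, and numbers $\eta_n > 0$, starting from $\Phi_1 = \mathrm{id}$ and $\eta_0 = 1$.  Given $\Phi_n$, use compactness to choose $0 < \eta_n \leq \eta_{n-1}/2$ such that
\[ \|\Phi_n(z,0) - \Phi_n(z',0)\| > 4\eta_n \quad \textrm{whenever } z,z' \in J_n \textrm{ and } |z - z'| \geq 1/n . \]
Since $\Phi_n$ is uniformly continuous on bounded sets, Lemma~\ref{lem:fold} applied to $g_n$ gives a map $e$ for which $\Phi_{n+1} = \Phi_n \circ e$ satisfies
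\[ \|\Phi_{n+1}(z,0) - \Phi_n(g_n(z),0)\| < \eta_n \quad \textrm{for all } z \in J_{n+1} . \]
The maps $\varphi_n(y) = \Phi_n(y_n,0)$ therefore converge uniformly to a map $\varphi \colon Y \to \mathbb{H}$, with $\|\varphi - \varphi_n\| \leq 2\eta_n$ and $\varphi(\mathbf{0}) = (0,0)$.

Let $y \neq y'$ in $Y$.  Walks are $1$-Lipschitz, so $|y_n - y_n'|$ is non-decreasing in $n$, and hence is at least $1/n$ for some $n$.  Then $\|\varphi_n(y) - \varphi_n(y')\| > 4\eta_n$, so $\varphi(y) \neq \varphi(y')$.  As $Y$ is compact, $\varphi$ is an embedding.
\end{proof}

\section{Greatest lifts}
\label{sec:lifts}

A \emph{lift} of a walk $f \colon J \to I$ is a walk $s \colon J \to T_f$ such that $t_f \circ s = f$.

\begin{lem}
\label{lem:greatest}
Every walk $f$ has a lift $\widehat{f}$ such that $s \leq \widehat{f}$ for all lifts $s$ of $f$.  Moreover, $\widehat{f}(z) \geq 0$ for $z \geq 0$.
\end{lem}

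\begin{proof}
The set of lifts is finite, and contains the walk $\sigma$ of Lemma~\ref{lem:contour}(2).  For each integer $i$ in the domain of $f$, let $\widehat{f}(i)$ be the maximum of $s(i)$ over all lifts $s$, and interpolate linearly.  A maximum of $1$-Lipschitz functions is $1$-Lipschitz, so $\widehat{f}$ is a walk, and it dominates every lift.  At each integer it agrees with some lift, so the walks $t_f \circ \widehat{f}$ and $f$ agree at the integers and are therefore equal.  Finally, $\widehat{f}(z) \geq \sigma(z) \geq 0$ for $z \geq 0$.
\end{proof}

\begin{defn}
\label{defn:type}
The \emph{type} of a walk $f$ is the pair $\big( t_f, L(\widehat{f}\,) \big)$.
\end{defn}

The walks into a fixed integer interval have only finitely many types.  Indeed, Lemma~\ref{lem:contour}(1) leaves finitely many possibilities for $t_f$, and for each of these, finitely many for $t_{\widehat{f}}$, since $\widehat{f}$ is a walk into $T_f$.  Also $L(\widehat{f}\,) = L(t_{\widehat{f}})$, by Lemma~\ref{lem:contour}(3) with $h = \mathrm{id}$.

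\begin{lem}
\label{lem:key}
Let $f \colon J \to I$ and $g \colon K \to J$ be walks.  If $f$ and $f \circ g$ have the same type, then $\widehat{f} \circ t_g$ is uncrossed.
\end{lem}

\begin{proof}
Since $t_{f \circ g} = t_f$, the walk $\widehat{f} \circ g$ is a lift of $f \circ g$, and so $\widehat{f} \circ g \leq \widehat{f \circ g}$.  Using Lemma~\ref{lem:contour}(3), then \eqref{eq:monotone}, and then the equality of types, we get
\[ L(\widehat{f} \circ t_g) = L(\widehat{f} \circ g) \subseteq L(\widehat{f \circ g}) = L(\widehat{f}\,) . \]

Let $(a,b) \in L(\widehat{f} \circ t_g)$.  By this inclusion there is $u < 0$ with $\widehat{f}(u) \geq b$ and $\widehat{f} > a$ on $[u,0]$.  To the right of $0$ we have $\widehat{f} \geq 0 > a$.  Thus $\widehat{f}(z) \leq a$ is possible only for $z < u$.

Now suppose $w > 0$ and $\widehat{f}(t_g(w)) \leq a$.  Then $t_g(w) < u < 0 = t_g(0)$, so $t_g(w') = u$ for some $w' \in [0,w]$, and there $\widehat{f}(t_g(w')) \geq b$.  Hence no $w$ witnesses $(a,b) \in R(\widehat{f} \circ t_g)$.
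\end{proof}

\begin{example}
Let $f(z) = |z|$ and $g(z) = -z$ on $[-1,1]$.  Then $f \circ g = f$, $t_f = f$ and $t_g = g$.  The lift of $f$ given by Lemma~\ref{lem:contour}(2) is $\sigma = \mathrm{id}$, and $\sigma \circ t_g = g$ is not uncrossed, since $(-1,1) \in L(g) \cap R(g)$.  The greatest lift is $\widehat{f}(z) = |z|$, and $\widehat{f} \circ t_g$ is uncrossed, as it takes no negative values.
\end{example}

\section{Simplicial inverse systems of arcs}
\label{sec:simplicial}

\begin{thm}
\label{thm:walks}
If $f_n \colon I_{n+1} \to I_n$, $n \geq 1$, are any walks, then there is an embedding of $\varprojlim \langle I_n,f_n \rangle$ into $\mathbb{H}$ which sends $\mathbf{0}$ to the origin.
\end{thm}

\begin{proof}
Let $M_0 = \{1,2,\ldots\}$.  Given an infinite set $M_{k-1}$, put $n_k = \min M_{k-1}$.  As walks into $I_{n_k}$ have finitely many types, there is an infinite set $M_k \subseteq M_{k-1} \smallsetminus \{n_k\}$ such that the walks $f_{n_k}^m$, $m \in M_k$, all have one type.  Both $n_{k+1}$ and $n_{k+2}$ lie in $M_k$.  Keeping only the coordinates $n_k$, we may therefore assume that $f_n$ and $f_n \circ f_{n+1}$ have the same type for every $n$.

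Write $t_n \colon T_n \to I_n$ for $t_{f_n}$, and $s_n \colon I_{n+1} \to T_n$ for the greatest lift of $f_n$.  By Lemma~\ref{lem:key}, each walk
\[ g_n = s_n \circ t_{n+1} \colon T_{n+1} \to T_n \]
is uncrossed.  Since $f_n = t_n \circ s_n$, the formulas
\[ \langle x_n \rangle_n \mapsto \langle s_n(x_{n+1}) \rangle_n \quad \textrm{and} \quad \langle y_n \rangle_n \mapsto \langle t_n(y_n) \rangle_n \]
define mutually inverse maps between $\varprojlim \langle I_n,f_n \rangle$ and $\varprojlim \langle T_n,g_n \rangle$, and both send $\mathbf{0}$ to $\mathbf{0}$.  Proposition~\ref{prop:embed} completes the proof.
\end{proof}

Following \cite{aah2}, call a system $\langle [-1,1],f_n \rangle$ \emph{simplicial} if there are finite sets $S_n \subset [-1,1]$ containing $\pm 1$ such that $f_n(S_{n+1}) \subseteq S_n$ and, on each component of $[-1,1] \smallsetminus S_{n+1}$, the map $f_n$ is either constant, or linear with no value in $S_n$.  After a change of coordinates, such a system consists of walks.

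\begin{thm}
\label{thm:simplicial}
Let $X$ be the limit of a simplicial inverse system of arcs.  For each $x \in X$, there is an embedding of $X$ into $\mathbb{R}^2$ under which $x$ is accessible.
\end{thm}

\begin{proof}
Let $f_n$ and $S_n$ be as above, and let $x = \langle x_1,x_2,\ldots \rangle$.  Put $S_1' = S_1 \cup \{x_1\}$.  Given $S_n'$, let $S_{n+1}'$ consist of $S_{n+1} \cup \{x_{n+1}\}$ together with those points of $f_n^{-1}(S_n')$ which lie in a component of $[-1,1] \smallsetminus S_{n+1}$ where $f_n$ is not constant.  These sets are finite, and $f_n(S_{n+1}') \subseteq S_n'$.  If $c < d$ are consecutive points of $S_{n+1}'$, then $f_n$ is linear on $[c,d]$, and $f_n(c)$ and $f_n(d)$ are either equal or consecutive in $S_n'$.

Let $h_n$ be the increasing homeomorphism of $[-1,1]$ onto an integer interval $I_n$ which sends the points of $S_n'$ to consecutive integers, sends $x_n$ to $0$, and is linear between consecutive points of $S_n'$.  Then each $h_n \circ f_n \circ h_{n+1}^{-1}$ is a walk.  The maps $h_n$ induce a homeomorphism of $X$ onto the inverse limit of these walks, taking $x$ to $\mathbf{0}$.  By Theorem~\ref{thm:walks}, $X$ embeds in $\mathbb{H}$ with $x$ at the origin.  The segment $\{0\} \times [-1,0]$ meets the image in that point only.
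\end{proof}

\section{Arbitrary arc-like continua}
\label{sec:general}

We now obtain every arc-like continuum from an inverse limit of walks by collapsing arcs.  The following classical theorem lets us perform the collapse inside the plane.

\begin{thmalph}[Moore \cite{moore1925}]
\label{thm:moore}
Let $\mathcal{D}$ be a partition of $\mathbb{R}^2$ into continua, none of which separates $\mathbb{R}^2$.  Suppose that $\mathcal{D}$ is upper semicontinuous; that is, for each closed set $F$, the union of the members of $\mathcal{D}$ which meet $F$ is closed.  Then the quotient space $\mathbb{R}^2 / \mathcal{D}$ is homeomorphic to $\mathbb{R}^2$.
\end{thmalph}

A \emph{chain cover} is a finite cover by open sets $C(i)$, called links and indexed by consecutive integers, such that $C(i) \cap C(j) \neq \emptyset$ exactly when $|i-j| \leq 1$.  It is standard that an arc-like continuum has chain covers of arbitrarily small mesh \cite[Chapter~XII]{nadler1992}.  The next lemma is the usual construction of an inverse system of nerves, applied to chain covers.  For versions concerning general compacta, see \cite{rubin-tonic}, \cite{dktt} and the references there.

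\begin{lemalph}
\label{lem:nerve}
Let $X$ be an arc-like continuum and let $x \in X$.  There are an inverse limit $Y = \varprojlim \langle I_n,f_n \rangle$ of walks and an onto map $\rho \colon Y \to X$ such that $\rho(\mathbf{0}) = x$ and each fibre of $\rho$ is a point or an arc.
\end{lemalph}

\begin{proof}
Choose recursively chain covers $\{C_n(i) : i \in I_n \cap \mathbb{Z}\}$ of $X$ of mesh less than $1/n$, where $I_n$ is an integer interval and $x \in C_n(0)$.  By the Lebesgue number lemma, we may take each cover so fine that the closure of each of its links lies in a link of the preceding cover, and also $\overline{C_{n+1}(0)} \subseteq C_n(0)$.  Choose integers $f_n(i)$ with $\overline{C_{n+1}(i)} \subseteq C_n(f_n(i))$ and $f_n(0) = 0$.  Adjacent links meet, so $|f_n(i+1) - f_n(i)| \leq 1$, and $f_n$ extends to a walk $I_{n+1} \to I_n$.

For an integer $i$ and $z \in (i,i+1) \subset I_n$, put $C_n(z) = C_n(i) \cap C_n(i+1)$.  All the sets $C_n(z)$ are non-empty, and
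\begin{equation}
\label{eq:nested}
\overline{C_{n+1}(z)} \subseteq C_n(f_n(z)) \quad \textrm{for every } z \in I_{n+1} .
\end{equation}
So for $y \in Y = \varprojlim \langle I_n,f_n \rangle$, the set $\bigcap_n C_n(y_n)$ consists of one point, which we call $\rho(y)$.  Clearly $\rho(\mathbf{0}) = x$.  If $|y_n - y_n'| < 1$, then $\rho(y)$ and $\rho(y')$ lie in the intersecting links $C_n(\lfloor y_n \rfloor)$ and $C_n(\lfloor y_n' \rfloor)$, and so are less than $2/n$ apart.  Thus $\rho$ is continuous.

Fix $x' \in X$, and let $A_n = \{z \in I_n : x' \in C_n(z)\}$.  The point $x'$ lies in just one link of the $n$-th cover or in just two adjacent ones, so $A_n$ has the form $\{i\}$ or $[i,i+1]$.  By \eqref{eq:nested}, $f_n(A_{n+1}) \subseteq A_n$, and
\[ \rho^{-1}(x') = \varprojlim \langle A_n, f_n {\restriction}_{A_{n+1}} \rangle . \]
Each of these bonding maps is either constant or an isometry between unit intervals.  Hence the fibre is a single point if infinitely many of them are constant, and is an arc otherwise.  In particular, $\rho$ is onto.
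\end{proof}

\begin{thm}
\label{thm:general}
Let $X$ be an arc-like continuum.  For each $x \in X$, there is an embedding of $X$ into $\mathbb{R}^2$ under which $x$ is accessible.
\end{thm}

\begin{proof}
Take $\rho \colon Y \to X$ from Lemma~\ref{lem:nerve}.  By Theorem~\ref{thm:walks}, we may regard $Y$ as a subset of $\mathbb{H}$ with $\mathbf{0}$ at the origin.  Let $\mathcal{D}$ consist of the fibres of $\rho$ and the singletons in $\mathbb{R}^2 \smallsetminus Y$.  Its members are points and arcs, so none separates the plane.  If $F \subseteq \mathbb{R}^2$ is closed, then the union of the members meeting $F$ is $F \cup \rho^{-1}(\rho(F \cap Y))$, which is closed because $Y$ is compact.  By Theorem~\ref{thm:moore}, there is a map $Q \colon \mathbb{R}^2 \to \mathbb{R}^2$ whose fibres are exactly the members of $\mathcal{D}$.

The maps $Q {\restriction}_Y$ and $\rho$ have the same fibres, and $Y$ is compact, so $Q {\restriction}_Y = \Omega \circ \rho$ for an embedding $\Omega \colon X \to \mathbb{R}^2$.  The segment $A = \{0\} \times [-1,0]$ meets $Y$ only in $\mathbf{0}$, so each of its other points is an entire fibre of $Q$.  Therefore $Q(A)$ is an arc, and $Q(A) \cap \Omega(X) = \{Q(\mathbf{0})\} = \{\Omega(x)\}$.
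\end{proof}

\end{document}
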